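\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\fe}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[Volume decay of entire singular strata]{Volume decay of the entire singular strata of a Type I Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
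\subjclass[2020]{Primary 53E20; Secondary 35K55, 14P10, 37B40}

\begin{document}

\begin{abstract}
For a Type I Ricci flow on a closed $n$-manifold, let $\Sigma_j$ be the set of singular points at which no tangent flow splits off $\R^{j+1}$. We prove that the volume of all of $\Sigma_j$, at time $\tau$ before the singular time, is $O(\tau^{(n-j)/2-\eps})$ for every $j$ and every $\eps>0$. This rate was known for the members of a countable cover of $\Sigma_j$ and for quantitative strata. The estimate extends to intersections with submanifolds, where the loss of $\eps$ is unavoidable. The proof applies Yomdin's method for volume growth to the rescaled flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold and let $(g(t))_{t\in[-T,0)}$ solve the Ricci flow equation
\begin{equation}
\partial_t g=-2\ric(g).
\end{equation}
We assume throughout that the flow is singular at $t=0$ and of \emph{Type I}, meaning that
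\begin{equation}\label{typeI}
|\Rm(g(t))|_{g(t)}\le \frac{C_I}{|t|}\qquad\text{on } M\times[-T,0).
\end{equation}
A \emph{tangent flow} at $p\in M$ is a pointed limit of $(M,\tau_i^{-1}g(\tau_it),p)$ with $\tau_i\to0$. By Naber \cite{Naber} and Enders, M\"uller and Topping \cite{EMT}, it is the self-similar flow of a gradient shrinking Ricci soliton; see also \cite{MM}.

\begin{definition}
The singular set $\Sigma$ is the complement of the set of points near which the curvature stays bounded as $t\to0$. For $0\le j\le n-2$, the stratum $\Sigma_j$ consists of the points of $\Sigma$ at which no tangent flow splits off $\R^{j+1}$.
\end{definition}

It is shown in \cite{EMT} that tangent flows at points of $\Sigma$ are not flat, so that $\Sigma=\Sigma_{n-2}$, and that the volume of $\Sigma$ tends to zero. Gianniotis \cite{G1} introduced the strata and found a rate of decay for each of them. Given $\eps>0$, he covers $\Sigma_j$ by closed sets $A_1,A_2,\dots$ with
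\begin{equation}\label{old}
\vol_{g(-\tau)}(A_i)\le C(i,\eps)\,\tau^{\frac{n-j}{2}-\eps}.
\end{equation}
The constant depends on $i$, and he points out that one would like such an estimate for $\Sigma_j$ itself.

Later work has followed the quantitative stratification of Cheeger and Naber \cite{CN}. Let $S^j_{\eta,\tau}$ be the set of points which, at \emph{every} scale between $\sqrt\tau$ and $1$, fail to be $\eta$-close to a soliton splitting off $\R^{j+1}$. Gianniotis \cite{G2} bounded its volume at time $-\tau$ by $C_\eta\tau^{(n-j-\eta)/2}$, and Bamler \cite{Bamler} proved estimates of this kind without assuming \eqref{typeI}. Fang and Li \cite{FL} obtained the sharp exponents in dimension four. Gianniotis and Leskas \cite{GL} proved an $L^1$ curvature bound for Type I flows in all dimensions, which corresponds to the sharp rate $\tau$ for $\Sigma_{n-2}$. See \cite{BiLip} for further results on rectifiability and $L^1$ bounds.

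For $j=n-2$, an $\eps$-regularity theorem allows one to work with a fixed $\eta$. In general one only knows that $\Sigma_j=\bigcup_\eta\bigcap_\tau S^j_{\eta,\tau}$, and the constants above are not uniform in $\eta$. There are two difficulties. A tangent flow might come arbitrarily close to splitting without doing so, and a point might look split over a long range of scales and then cease to. Our main result estimates the whole stratum, with no assumption on the tangent flows.

\begin{theorem}\label{main}
Let $0\le j\le n-2$ and $\eps>0$. There is a constant $C$ such that for every $\tau\in(0,T]$
\begin{equation}\label{main1}
\vol_{g(-\tau)}(\Sigma_j)\le C\,\tau^{\frac{n-j}{2}-\eps}.
\end{equation}
More generally, let $Y\subset M$ be a compact smooth submanifold of dimension $d>j$, possibly with boundary. Then, with $C$ depending also on $Y$,
\begin{equation}\label{main2}
\cH^d_{g(-\tau)}(Y)\le C\qquad\text{and}\qquad \cH^d_{g(-\tau)}(Y\cap\Sigma_j)\le C\,\tau^{\frac{d-j}{2}-\eps}.
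\end{equation}
\end{theorem}

Here $\cH^d_g$ is the $d$-dimensional Hausdorff measure of $g$, and $\vol_g=\cH^n_g$. The product of a round $S^{n-j}$ with a flat $j$-torus shows that the exponent $\frac{n-j}2$ is optimal. Estimate \eqref{main2} carries information even when $\Sigma_j$ has zero volume. In it the factor $\tau^{-\eps}$ cannot be removed, or even replaced by a fixed function growing more slowly than all powers of $1/\tau$; see Proposition \ref{example}. We do not know whether it can be removed from \eqref{main1} for all $j$. The first bound in \eqref{main2}, for $d=1$, should be compared with the three-dimensional diameter bounds of \cite{G3,FL}.

The same argument controls the points where splitting fails at \emph{some} scale below $\sqrt\tau$. For $R\ge1$ define the splitting defect
\[
\cD_{k,R}(p,\tau)=\inf_u\ \sup_{B_{g(-\tau)}(p,R\sqrt\tau)}\sqrt\tau\,|\nabla^2u|_{g(-\tau)},
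\]
where $u$ ranges over the smooth maps $M\to\R^k$ whose components have $g(-\tau)$-orthonormal gradients at $p$.

\begin{theorem}\label{single}
Let $0\le j\le n-1$, $R\ge1$ and $\eps\in(0,\frac12)$. There is a constant $C$ such that for all $\tau\in(0,T]$ and $\eta\in(0,1]$ we have
\[
\cD_{j+1,R}(p,\tau')\le\eta\,(\tau'/\tau)^{\frac12-\eps}\qquad\text{for every }\tau'\in(0,\tau],
\]
for all $p$ outside a set of $g(-\tau)$-volume at most $C\tau^{-\eps}(\sqrt\tau/\eta)^{n-j}$.
\end{theorem}

The proof has two further consequences.

\begin{corollary}\label{corol}
\begin{enumerate}
\item At almost every $p\in M$, the metric $g(t)$ converges as $t\to0$ to a semidefinite form on $T_pM$. If this form has rank $k$, then every tangent flow at $p$ splits off $\R^k$.
\item Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\ric$, ordered by decreasing absolute value. For $1\le l\le n$ and $\eps>0$,
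\[
\int_M|\kappa_1\cdots\kappa_l|\,d\mu_{g(-\tau)}\le C\,\tau^{-\frac l2-\eps}.
\]
\end{enumerate}
\end{corollary}

Our method comes from smooth dynamics. Yomdin \cite{Yomdin} proved that under iteration of a $C^\infty$ map with zero topological entropy, the volumes of submanifolds grow subexponentially; see also Gromov \cite{Gromov}. We apply his scheme to the operation of running the flow and rescaling, regarded as a map on framed pointed manifolds. Perelman's monotonicity formula supplies the vanishing of the entropy. The main work is to show that the operation obeys the estimates of a smooth map, although the limiting manifolds are noncompact and their topology varies. No rigidity or uniqueness of tangent flows is used.

The paper is organized as follows. Section \ref{prelim} gathers the analytic and semialgebraic tools. In Section \ref{atlas} we encode the geometry seen from a frame as a point of a Banach space, and estimate the derivatives of this point with respect to the frame. Section \ref{growth} carries out Yomdin's argument. In Section \ref{split} we show that a direction along which the geometry varies slowly is an almost splitting direction. The results above are proved in Section \ref{size}.

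\section{Preliminaries}\label{prelim}

\subsection{The rescaled flow}
After a parabolic rescaling we may assume that $T=1$. Put $s=-\log\tau$ and $g_s=e^sg(-e^{-s})$, so that
\begin{equation}\label{rescaled}
\partial_sg_s=g_s-2\ric,\qquad s\ge0.
\end{equation}
Until Section \ref{size}, all norms, operators and balls $B_s(p,R)$ refer to $g_s$. By \eqref{typeI}, Shi's estimates and Perelman's noncollapsing theorem \cite{Perelman},
\begin{equation}\label{bg}
|\nabla^m\Rm|\le C_m\quad(m\ge0),\qquad \operatorname{inj}(M,g_s)\ge i_0>0.
\end{equation}
In particular, on a time interval of bounded length the metrics $g_s$ are uniformly equivalent, and their connections differ by tensors with bounded derivatives of all orders. Constants may depend on the flow, but never on $s$ or on the choice of a base point or frame.

Let $P$ be the bundle of $g_0$-orthonormal frames $\fe:\R^n\to T_pM$, with a fixed Riemannian metric. We ev(olve) each frame by
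\begin{equation}\label{frame}
\partial_s\fe_s=(\ric-\tfrac12)\fe_s,\qquad \fe_0=\fe,
\end{equation}
so that $\fe_s$ is $g_s$-orthonormal.

\subsection{A weighted maximum principle}
Fix $p\in M$. Write $\rho_s=(1+d_{g_s}(p,\cdot)^2)^{1/2}$ and $|h|_m=\sum_{i\le m}|\nabla^ih|$. Given a starting time $s_0$ and $a\ge0$, let
\[
W_a(y,s)=\exp\big(ae^{-(s-s_0)/2}\rho_s(y)\big),\qquad s\ge s_0.
\]
The decay of the exponent with time will be essential.

\begin{lemma}\label{weights}
\begin{enumerate}
\item $W_a(y',s')\le C_aW_a(y,s)$ if $s_0\le s'\le s$ and $y'\in B_s(y,1)$.
\item If $\partial_sw=\Delta w$ and $|w|\le W_a$ at time $s_0$, then $|w|\le C_aW_a$ for $s\ge s_0$.
\item Let a symmetric $2$-tensor $h$ solve $\partial_sh=\Delta_Lh+h+Q$ on $[s_0,s_1]$, where $\Delta_L$ is the Lichnerowicz Laplacian. If $|h|_m\le\beta W_a$ at time $s_0$ and $|Q|_m\le\gamma W_a$, then
\[
|h|_m\le C_{a,m}\,e^{\Lambda_m(s-s_0)}(\beta+\gamma)W_a,
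\]
where $\Lambda_m$ does not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the second variation formula, the integral of $\ric(\dot\gamma,\dot\gamma)$ along a unit speed minimizing geodesic is bounded above by a constant; see \cite[Lemma 8.3]{Perelman}. With Laplacian comparison this gives
\[
\partial_s\rho_s\ge\tfrac12\rho_s-C,\qquad(\partial_s-\Delta)\rho_s\ge\tfrac12\rho_s-C
\]
in the barrier sense, and $|\nabla\rho_s|\le1$. Put $\alpha=ae^{-(s-s_0)/2}$. Then $\partial_s\log W_a\ge-C\alpha$, which gives (1). The function $\omega(s)=\int_{s_0}^s(C\alpha+\alpha^2)$ is bounded in terms of $a$, and $e^\omega W_a$ is a supersolution of the heat equation. This gives (2).

For (3), by \eqref{bg} the function $w=(\sum_{i\le m}|\nabla^ih|^2)^{1/2}$ satisfies $(\partial_s-\Delta)w\le(\Lambda_m-1)w+|Q|_m$ wherever it is positive, for some $\Lambda_m\ge1$. Compare it with $(\beta+\gamma)e^{\Lambda_m(s-s_0)}e^\omega W_a$.
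\end{proof}

\subsection{Conjugate heat flows from the singular time}
The following measures were studied by Mantegazza and M\"uller \cite{MM}.

\begin{lemma}\label{conj}
For every $p\in M$ there are smooth probability measures $d\nu_s=(4\pi)^{-n/2}e^{-f}d\mu_{g_s}$, $s\ge0$, such that, with $E=\ric+\nabla^2f-\frac12g_s$:
\begin{enumerate}
\item $\partial_sf=|\nabla f|^2-\tr E$, and $\frac d{ds}\int w\,d\nu_s=\int(\partial_s-\Delta)w\,d\nu_s$ for all smooth $w$;
\item $\int e^{a\rho_s}d\nu_s\le C_a$ for every $a\ge0$;
\item $|f|_m\le C_{m,R}$ on $B_s(p,R)$;
\item $\int_0^\infty\int|E|^2d\nu_s\,ds\le C$;
\item $\int w^2\log w^2\,d\nu_s\le4\int|\nabla w|^2d\nu_s$ whenever $\int w^2d\nu_s=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take conjugate heat kernel measures of $g(t)$ based at $(p,t_i)$, with $t_i\to0$. Since $M$ is closed, a subsequence converges smoothly on compact time intervals. Item (1) is the conjugate heat equation for the limit. Item (2) follows from Lemma \ref{weights}(2), evaluated at $p$. Perelman's $\mathcal W$-entropy of these kernels is nonpositive, and is bounded below at the initial time, so his monotonicity formula \cite{Perelman} gives (4). Item (5) is the limit of the logarithmic Sobolev inequality of Hein and Naber \cite{HN}.

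The density $e^{-f}$ has fixed mass and solves a backward parabolic equation with bounded coefficients. By \eqref{bg}, it is therefore bounded together with all its derivatives. By (2), it is at least $c>0$ at some point of $B_{s+1}(p,R_0)$ at time $s+1$, for fixed $c$ and $R_0$. The parabolic Harnack inequality then bounds it below on $B_s(p,R)$ at time $s$. This proves (3).
\end{proof}

By (3), the tensor $E$ is bounded and Lipschitz on $B_s(p,R+1)$. Hence
\begin{equation}\label{supE}
\sup_{B_s(p,R)}|E|\le C_R\Big(\int|E|^2d\nu_s\Big)^{\frac1{n+2}}.
\end{equation}
Write $\dv_fZ=\dv Z-Z(f)$. The next lemma is an approximate form of a standard spectral bound on shrinking solitons; compare \cite{CM}.

\begin{lemma}\label{gap}
Let $\eps>0$. For all $s$ outside a set of measure at most $C_\eps$, every vector field $Z$ with $\dv_fZ=0$ satisfies
\[
\int|\nabla Z|^2d\nu_s\ge(\tfrac12-\eps)\int|Z|^2d\nu_s.
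\]
\end{lemma}

\begin{proof}
We may assume that $\int|Z|^2d\nu_s=1$ and $\int|\nabla Z|^2d\nu_s\le\frac12$. Lemma \ref{conj}(5) gives $\int|Z|^2\log_+|Z|^2d\nu_s\le3$. So for every $b>1$,
\[
\int_{M\setminus B_s(p,R)}|Z|^2d\nu_s\le b\,\nu_s(M\setminus B_s(p,R))+\frac3{\log b}.
\]
Given a small $\theta>0$, use Lemma \ref{conj}(2) to fix $b$ and $R\ge1/\theta$ so that the right side is at most $\theta$. Let $\chi$ be a cutoff equal to $1$ on $B_s(p,R)$, supported in $B_s(p,3R)$, with $|\nabla\chi|\le\theta$. Apply the weighted Bochner identity
\[
\int(\ric+\nabla^2f)(V,V)\,d\nu_s=\int\big((\dv_fV)^2-\nabla_iV^k\nabla_kV^i\big)\,d\nu_s
\]
to $V=\chi Z$. If $|E|\le\theta$ on $B_s(p,3R)$, we obtain
\[
(\tfrac12-\theta)(1-\theta)\le\theta^2+\big(\|\nabla Z\|_{L^2(\nu_s)}+\theta\big)^2.
\]
By \eqref{supE} and Lemma \ref{conj}(4), the condition on $E$ fails only on a set of times of bounded measure. Now take $\theta$ small in terms of $\eps$.
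\end{proof}

\subsection{The Yomdin--Gromov lemma}
Let $I=[0,1]$. The following result is due to Yomdin and Gromov \cite{Yomdin,Gromov}; detailed proofs are in \cite{Burguet,PW}.

\begin{theorem}\label{algebraic}
Let $\Gamma\subset[-1,1]^D$ be a compact semialgebraic set of dimension at most $d$, defined by at most $q$ polynomial conditions of degree at most $q$. For every $N$, the set $\Gamma$ is covered by the images of at most $c(D,d,q,N)$ maps $I^d\to\Gamma$ of class $C^N$, whose derivatives of orders $1,\dots,N$ have norm at most $1$.
\end{theorem}

We need its usual consequence for smooth maps, with a Banach space as target.

\begin{lemma}\label{yomdin}
Let $\cB$ be a Banach space and let $F\in C^N(I^d,\cB)$ satisfy $\|D^NF\|\le K$, where $K\ge1$. Then $\{\|F\|\le1\}$ is covered by the images of at most $c(N,d)K^{d/N}$ maps $\theta\in C^N(I^d,I^d)$ such that $\|D\theta\|\le1$ and $\|D^l(F\circ\theta)\|\le1$ for $1\le l\le N$.
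\end{lemma}

\begin{proof}
All constants below depend only on $N$ and $d$. Dividing $I^d$ into $\lceil K^{1/N}\rceil^d$ cubes, we may assume that $K=1$. Let $F_0$ be the Taylor polynomial of $F$ of degree $N-1$ at a corner, so that $\|F-F_0\|_{C^N}\le c$. The coefficients of $F_0$ span a subspace of bounded dimension. It carries a Euclidean norm $|\cdot|$ that is equivalent to $\|\cdot\|$ up to a bounded factor. Thus $\{\|F\|\le1\}\subset\{|F_0|\le c'\}$.

Apply Theorem \ref{algebraic} to the graph of $F_0/c'$ over the latter set. This gives a bounded number of maps $\theta$ covering it, such that $\theta$ and $F_0\circ\theta$ have bounded derivatives up to order $N$. The same then holds for $F\circ\theta$. One more subdivision makes these bounds equal to $1$.
\end{proof}

\section{The atlas associated to a frame}\label{atlas}

We record a framed manifold by a list of normal charts and their transition maps, as in Cheeger's finiteness theorem \cite{Cheeger}.

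Fix $r\in(0,1)$ so small that $1000r<i_0$ and all normal charts of radius $1000r$ of the metrics $g_s$ are $2$-bi-Lipschitz. Let $U\subset\R^n$ be the closed ball of radius $10r$. Let $\vartheta$ be a smooth function with $\vartheta(x)=x$ for $x\le(40r)^2$, which is constant for $x\ge(50r)^2$.

Let $G$ be a complete metric satisfying \eqref{bg}, and let $b$ be an orthonormal frame. For $a\in\R^n$, transport $b$ in parallel for unit time along the geodesic with initial velocity $b(a)$. Let $\phi_a$ be the normal chart of the resulting frame.

\begin{definition}
The atlas $\Phi(G,b)$ is the family of functions on $U\times U$ given by
\[
\Phi(G,b)_{a,a'}(u,u')=\vartheta\big(d_G(\phi_a(u),\phi_{a'}(u'))^2\big),\qquad a,a'\in\R^n.
\]
For $\fe\in P$ we set $\Phi_s(\fe)=\Phi(g_s,\fe_s)$.
\end{definition}

The atlas is invariant under isometries of framed manifolds. Its components are bounded in every $C^m$, uniformly in $a$ and $a'$. The metric coefficients and the transition maps depend linearly on it:
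\begin{equation}\label{readoff}
(\phi_a^*G)_{ik}(u)=-\tfrac12\partial_{u^i}\partial_{u'^k}\Phi_{a,a}(u,u),\qquad
\phi_a^{-1}\phi_{a'}(u')=-\tfrac12\partial_u\Phi_{a,a'}(0,u').
\end{equation}
The second formula holds whenever $d_G(\phi_a(0),\phi_{a'}(u'))<40r$.

Fix an integer $N\ge2$. Let $\cB$ be the Banach space of families $F=(F_{a,a'})$ with finite norm
\[
\|F\|=\sup_{a,a'}\,e^{-A(|a|+|a'|)}\|F_{a,a'}\|_{C^{10N}(U\times U)},
\]
where $A=A(N)>0$ is chosen in Lemma \ref{toatlas}. Because the components are uniformly bounded, smooth Cheeger--Gromov convergence of framed manifolds implies convergence of their atlases in $\cB$. In particular,
\begin{equation}\label{totbdd}
\textstyle\bigcup_{s\ge0}\Phi_s(P)\text{ is totally bounded in }\cB.
\end{equation}

The next two lemmas compare variations of the atlas with variations of the metric. For nonnegative numbers $\gamma_1,\gamma_2,\dots$ write
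\[
[\gamma]_l=\sum_{q\ge1}\ \sum_{l_1+\dots+l_q=l}\gamma_{l_1}\cdots\gamma_{l_q},
\]
with all $l_i\ge1$. This is $\gamma_l$ plus a polynomial in $\gamma_1,\dots,\gamma_{l-1}$, and $[\gamma]_l[\gamma]_{l'}\le[\gamma]_{l+l'}$.

\begin{lemma}\label{toatlas}
The following holds if $A=A(N)$ is large. Let $G_\sigma$ be a smooth family of metrics on $M$ isometric to $g_s$, and let $b_\sigma$ be a smooth family of $G_\sigma$-orthonormal frames. Suppose that $(G_0,b_0)=(g_s,\fe_s)$, with $\fe$ a frame at $p$. Let $h_l$ and $z_l$ be the $l$-th derivatives at $\sigma=0$ of $G_\sigma$ and of the coordinates of $b_\sigma$ in the normal chart of $\fe_s$. Put
\[
\gamma_l=|z_l|+\sup_Me^{-\rho_s}|h_l|_{20N}.
\]
Then the componentwise derivatives of the atlas satisfy
\[
\big\|\partial_\sigma^l\Phi(G_\sigma,b_\sigma)|_{\sigma=0}\big\|\le C_N[\gamma]_l,\qquad1\le l\le N+1.
\]
\end{lemma}

\begin{proof}
Fix $a$, and divide the unit time interval into $\lfloor|a|/r\rfloor+1$ equal parts. Let $z^{(i)}(\sigma)\in\R^{n+n^2}$ be the position and components of the transported frame after $i$ parts, in the $g_s$-normal chart of the corresponding frame for $\sigma=0$. Let $z_l^{(i)}$ be its derivatives at $\sigma=0$.

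We obtain $z^{(i+1)}$ from $z^{(i)}$ by solving the equations of geodesics and parallel transport over a length at most $r$, and changing charts. On the charts involved, $|h_l|_{20N}\le Ce^i\gamma_l$. Differentiating these equations and using \eqref{bg} gives
\[
|z_l^{(i+1)}|\le C_0[y^{(i)}]_l,\qquad\text{where } y^{(i)}_l=|z_l^{(i)}|+e^i\gamma_l
\]
and $C_0=C_0(N)$. Choose $K\ge1$ with $e^K\ge2C_0$. We claim that $y_l^{(i)}\le C_Ne^{lKi}[\gamma]_l$. If this holds for all orders less than $l$, then
\[
|z_l^{(i+1)}|\le C_0|z_l^{(i)}|+C_Ne^{lKi}[\gamma]_l,
\]
and summing a geometric series gives the claim for $l$.

Now consider $\Phi_{a,a'}$. If the centers of the two charts are more than $80r$ apart at $\sigma=0$, it is constant for small $\sigma$. Otherwise it is computed inside one normal chart of $g_s$, from the two final frames, the exponential map of $G_\sigma$ and its local inverse. The $C^{10N}$ norm of its $l$-th derivative in $\sigma$ involves at most $10N+l+3\le20N$ spatial derivatives of the metric variations. By the chain rule and the claim, this norm is at most $C_Ne^{lK(|a|+|a'|)/r}[\gamma]_l$. Take $A=(N+1)K/r$.
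\end{proof}

Taking $G_\sigma=g_s$, we see that for fixed $s$ the componentwise derivatives of $\Phi_s$ up to order $N+1$ are bounded in $\cB$. By Taylor's formula, $\Phi_s\in C^N(P,\cB)$.

\begin{lemma}\label{fromatlas}
Let $c$ be a smooth curve in $P$, with $c(0)=\fe$ a frame at $p$, and put $\beta_l=\|(\Phi_s\circ c)^{(l)}(0)\|$. There is a smooth family of diffeomorphisms $\varphi_\sigma$ of $M$, defined for small $\sigma$, such that $\varphi_0=\mathrm{id}$, $d\varphi_\sigma(\fe_s)=c(\sigma)_s$, and $h_l=\partial_\sigma^l\varphi_\sigma^*g_s|_{\sigma=0}$ satisfies
\[
|h_l|_{6N}\le C_N[\beta]_l\,e^{2lA\rho_s},\qquad1\le l\le N.
\]
\end{lemma}

\begin{proof}
Choose a maximal $r$-separated set $y_0=p,y_1,y_2,\dots$ in $(M,g_s)$. Choose $a_i\in\R^n$ with $\exp_p(\fe_s(a_i))=y_i$ and $|a_i|=d_{g_s}(p,y_i)$. Let $\phi_i^\sigma$ be the chart $\phi_{a_i}$ of $(g_s,c(\sigma)_s)$. Fix a cutoff $\chi$ on $\R^n$, equal to $1$ on the ball of radius $2r$ and supported in the ball of radius $3r$. For small $\sigma$, the functions
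\[
\chi_i^\sigma=\big(\chi\circ(\phi_i^\sigma)^{-1}\big)\prod_{i'<i}\big(1-\chi\circ(\phi_{i'}^\sigma)^{-1}\big)
\]
form a partition of unity. Let $\varphi_\sigma$ be the flow of the $\sigma$-dependent vector field
\[
\sum_i\chi_i^\sigma\,(\partial_\sigma\phi_i^\sigma)\circ(\phi_i^\sigma)^{-1}.
\]
Near $p$ we have $\varphi_\sigma=\phi_0^\sigma\circ(\phi_0^0)^{-1}$, so $d\varphi_\sigma(\fe_s)=c(\sigma)_s$.

We estimate $h_l$ in the $k$-th chart, on the ball of radius $2r$. Only the boundedly many $i$ with $d_{g_s}(y_i,y_k)<6r$ contribute. With $\theta_{ik}=(\phi_i^\sigma)^{-1}\phi_k^\sigma$, we have
\[
(\phi_k^0)^*h_l=(\partial_\sigma+\cL_{Z})^l\big((\phi_k^\sigma)^*g_s\big)\big|_{\sigma=0},\qquad
Z=\sum_i(\chi_i^\sigma\circ\phi_k^\sigma)\,(\partial_\sigma\theta_{ki})\circ\theta_{ik}.
\]
Here $\chi_i^\sigma\circ\phi_k^\sigma$ is a polynomial in the functions $\chi\circ\theta_{i'k}$. By \eqref{readoff}, each spatial derivative of $h_l$ of order at most $6N$ is thus a polynomial, with bounded coefficients, in derivatives of components of the atlas. These have spatial order at most $7N+2$, and the orders in $\sigma$ add up to $l$ in every monomial. A factor of order $l'\ge1$ in $\sigma$ is bounded by $C_N\beta_{l'}e^{2A\rho_s}$. The estimate follows.
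\end{proof}

We now compare the atlases at two times. The point of the next proposition is that $\Lambda$ does not depend on $N$.

\begin{proposition}\label{chain}
There is a constant $\Lambda$, depending only on the flow, with the following property. Let $N\ge2$, let $L\ge\max\{1,2\log(2NA)\}$ and $s\ge0$. Then every $C^N$ curve $c$ in $P$ satisfies, pointwise,
\[
\|(\Phi_{s+L}\circ c)^{(N)}\|\le C_Ne^{\Lambda L}\|(\Phi_s\circ c)^{(N)}\|+C_{N,L}\sum_{l=1}^{N-1}\|(\Phi_s\circ c)^{(l)}\|^{N/l}.
\]
\end{proposition}

\begin{proof}
Rename the starting time $s_0$, and work at $\sigma=0$ with the notation of Lemma \ref{fromatlas} at time $s_0$. Only the $N$-jet of $c$ matters, so we may take $c$ smooth. Both sides are homogeneous of degree $N$ under linear changes of $\sigma$. It therefore suffices to assume that $\beta_1,\dots,\beta_{N-1}\le1$ and to bound the left side by $C_Ne^{\Lambda L}\beta_N+C_{N,L}$.

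\emph{Step 1: the metric.} For small $\sigma$, let $G_\sigma(s)$, $s\in[s_0,s_0+L]$, solve the Ricci--DeTurck flow
\[
\partial_sG=G-2\ric_G+\cL_VG,\qquad V^k=G^{ab}\big(\Gamma(G)-\Gamma(g_s)\big)_{ab}^k,
\]
with $G_\sigma(s_0)=\varphi_\sigma^*g_{s_0}$. Since $M$ is closed, the solution exists and depends smoothly on $\sigma$, and $G_0(s)=g_s$. Its derivatives $h_l$ at $\sigma=0$ satisfy
\[
\partial_sh_l=\Delta_Lh_l+h_l+Q_l.
\]
Here $Q_l$ is a sum of contractions of products $\nabla^{m_1}h_{l_1}\otimes\dots\otimes\nabla^{m_q}h_{l_q}$, possibly with a factor of $\Rm$, where $q\ge2$, $\sum l_i=l$ and $m_i\le2$.

We have $W_aW_{a'}=W_{a+a'}$. So Lemmas \ref{fromatlas} and \ref{weights}(3), and induction on $l$, give
\begin{equation}\label{lower}
|h_l|_{2(N-l)+2}\le C_{N,L}W_{2lA}\quad(l<N),\qquad|Q_N|_2\le C_{N,L}W_{2NA}.
\end{equation}
Interior parabolic estimates, Lemma \ref{weights}(1) and another induction show that $|h_l|_m\le C_{N,L,m}W_{2lA}$ for every $m$, when $l<N$ and $s\ge s_0+l/N$. All derivatives of $Q_N$ are then bounded in the same way for $s\ge s_0+1-1/N$.

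Lemma \ref{weights}(3) with $m=0$ gives the case $m=0$ of
\begin{equation}\label{top}
|h_N|_m\le\big(C_Ne^{\Lambda_0L}\beta_N+C_{N,L}\big)W_{2NA}.
\end{equation}
Interior estimates on time intervals of length $1/N$, whose constants do not depend on $L$, extend \eqref{top} to $m=20N$ for $s\ge s_0+1$. On $[s_0,s_0+1]$, Lemma \ref{weights}(3) gives \eqref{top} with $m=2$.

\emph{Step 2: the frame.} Let $\zeta_\sigma(s)$ be the flow of $-V$, starting from the identity at time $s_0$. By uniqueness for \eqref{rescaled}, the map $\zeta_\sigma(s)\circ\varphi_\sigma^{-1}$ is an isometry from $g_s$ to $G_\sigma(s)$. Let $b_\sigma(s)$ be the image of $c(\sigma)_s$ under it. Then $b_\sigma(s_0)=\fe_{s_0}$, $b_0(s)=\fe_s$, and
\begin{equation}\label{same}
\Phi_s(c(\sigma))=\Phi(G_\sigma(s),b_\sigma(s)).
\end{equation}
In fixed coordinates, the position $x$ and the frame $b$ obey
\[
\partial_sx=-V,\qquad\partial_sb=(\ric_G-\tfrac12-\partial V)\,b.
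\]
The right sides involve the $2$-jet of $G_\sigma$ at $x$. Passing to the moving normal chart of $(g_s,\fe_s)$ adds the velocity field of this chart, which does not depend on $\sigma$ and has bounded derivatives by \eqref{bg}. Hence the derivatives $z_l(s)$ of $b_\sigma(s)$ in this chart satisfy $z_l(s_0)=0$ and
\[
|\partial_sz_l|\le\Lambda'|z_l|+C|h_l|_2(p)+|Q_l'|.
\]
Here $\Lambda'\ge1$ bounds the linearization of the system at $\sigma=0$, and so depends only on the flow. The term $Q_l'$ is a polynomial with bounded coefficients in the $z_{l'}$ and the $\nabla^mh_{l'}(p)$, where $l'<l$ and $m\le2+l-l'$. By \eqref{lower}, \eqref{top} and Gronwall's inequality,
\[
|z_l|\le C_{N,L}\quad(l<N),\qquad|z_N|\le C_Ne^{(\Lambda_0+\Lambda')L}\beta_N+C_{N,L}.
\]

\emph{Step 3: the atlas.} At time $s=s_0+L$ we have $W_{2NA}\le e^{\rho_s}$, by the choice of $L$. Put $\Lambda=\Lambda_0+\Lambda'$. Lemma \ref{toatlas} applies to \eqref{same} with $\gamma_l\le C_{N,L}$ for $l<N$ and $\gamma_N\le C_Ne^{\Lambda L}\beta_N+C_{N,L}$. This is the required bound.
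\end{proof}

\section{Subexponential volume growth}\label{growth}

We first show that the atlas of a frame is almost stationary most of the time.

\begin{lemma}\label{slow}
For fixed $N$ and $L$,
\[
\lim_{m\to\infty}\ \sup_{\fe\in P}\ \frac1m\sum_{i=0}^{m-1}\|\Phi_{(i+1)L}(\fe)-\Phi_{iL}(\fe)\|=0.
\]
\end{lemma}

\begin{proof}
Let $\fe$ be a frame at $p$, take $f$ from Lemma \ref{conj}, and set
\[
\omega_i=\int_{iL}^{(i+1)L}\Big(|\nabla f|^2(p,s)+\int|E|^2d\nu_s\Big)ds.
\]
The function $f(p,s)$ is bounded, and $|\nabla f|^2=\partial_sf+\tr E$. Together with \eqref{supE} and Lemma \ref{conj}(4), this shows that $\frac1m\sum_{i<m}\omega_i\to0$ uniformly in $p$. The atlases are bounded in $\cB$. So it suffices to prove that $\|\Phi_{(i+1)L}(\fe)-\Phi_{iL}(\fe)\|\to0$ along any sequence of pairs $(\fe,i)$ with $\omega_i\to0$.

Shift time by $iL$. By \eqref{bg} and Lemma \ref{conj}(1),(3), a subsequence of the framed flows, together with $f$, converges smoothly to a complete solution $(M_\infty,\bar g_s,\bar\fe_s,\bar f)$ on $[0,L]$. In the limit $E=0$, and $\nabla\bar f$ vanishes at the base point. Thus $\partial_s\bar g_s=\cL_{\nabla\bar f}\bar g_s$. As $\nabla^2\bar f$ is bounded, the flow of $-\nabla\bar f$ exists on $[0,L]$, and it gives isometries from $\bar g_0$ to $\bar g_s$. They fix the base point, and their differentials there evolve by $-\nabla^2\bar f=\ric-\frac12$. By \eqref{frame} they take $\bar\fe_0$ to $\bar\fe_s$. The limiting atlases at times $0$ and $L$ therefore agree.
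\end{proof}

The next proposition is Yomdin's argument, with Proposition \ref{chain} in place of the chain rule.

\begin{proposition}\label{cells}
For every $\eps>0$ there are $N$ and $L$ with the following property. Let $\mathfrak e:I^d\to P$ be smooth, with $1\le d\le n$, and put $\Psi_i=\Phi_{iL}\circ\mathfrak e$. For every $m\ge0$, the cube $I^d$ is covered by the images of at most $Ce^{\eps mL/2}$ maps $\psi\in C^1(I^d,I^d)$ with
\begin{equation}\label{cell}
\|D\psi\|\le1,\qquad\|D(\Psi_i\circ\psi)\|\le1\quad(0\le i\le m).
\end{equation}
The constant $C$ does not depend on $m$.
\end{proposition}

\begin{proof}
Fix $N\ge\max\{2,8n\Lambda/\eps\}$. We will choose $L$ large, and then $\delta\in(0,1)$ small. Call $\psi\in C^N(I^d,I^d)$ an \emph{$m$-cell} if it satisfies \eqref{cell} and
\[
\|D^l(\Psi_m\circ\psi)\|\le\delta\qquad(1\le l\le N).
\]
Finitely many affine $0$-cells cover $I^d$.

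Let $\psi$ be an $m$-cell. Apply Proposition \ref{chain} to the restrictions of $\mathfrak e\circ\psi$ to lines, and polarize. If $\delta=\delta(N,L)$ is small, we get
\[
\|D^N(\Psi_{m+1}\circ\psi)\|\le C_Ne^{\Lambda L}\delta+C_{N,L}\,\delta^{\frac N{N-1}}\le2C_Ne^{\Lambda L}\delta.
\]
Given $w\in\cB$, apply Lemma \ref{yomdin} to $F=(\Psi_{m+1}\circ\psi-w)/\delta$. The part of $\psi(I^d)$ on which $\|\Psi_{m+1}-w\|\le\delta$ is then covered by at most $C_N'e^{n\Lambda L/N}$ maps $\psi\circ\theta$, each of which is an $(m+1)$-cell. Choose $L$, admissible in Proposition \ref{chain}, so that $C_N'\le e^{\eps L/8}$. By induction, for any $w_1,\dots,w_m\in\cB$ the set
\begin{equation}\label{bowen}
\{x\in I^d:\ \|\Psi_i(x)-w_i\|\le\delta\text{ for }1\le i\le m\}
\end{equation}
is covered by at most $Ce^{\eps mL/4}$ $m$-cells.

It remains to cover $I^d$ by $e^{o(m)}$ sets of the form \eqref{bowen}. Let $\mathcal N$ be a finite $\delta/2$-net for the set in \eqref{totbdd}. Given $x$, choose $w_1\in\mathcal N$ within $\delta/2$ of $\Psi_1(x)$. Put $w_i=w_{i-1}$ if $\|\Psi_i(x)-w_{i-1}\|\le\delta$, and otherwise choose $w_i\in\mathcal N$ within $\delta/2$ of $\Psi_i(x)$. Between consecutive changes, $\Psi_i(x)$ moves by at least $\delta/2$. By Lemma \ref{slow}, the number of changes is at most some $k_m=o(m)$ independent of $x$. So the number of sequences that occur is at most
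\[
\sum_{k\le k_m}\binom mk|\mathcal N|^{k+1}=e^{o(m)}.\qedhere
\]
\end{proof}

This information can be expressed for all times at once.

\begin{corollary}\label{norm}
In the setting of Proposition \ref{cells} there is a function $\cJ\in L^1(I^d)$ such that, for almost every $x$, some inner product $q_x$ on $\R^d$ satisfies $\sqrt{\det q_x}\le\cJ(x)$ and
\[
|w|\le|w|_{q_x},\qquad\|D\Psi_m(x)w\|\le e^{\eps mL}|w|_{q_x}\qquad(w\in\R^d,\ m\ge0).
\]
\end{corollary}

\begin{proof}
Let $\mathcal A_m(x)$ consist of the covectors on $\R^d$ of Euclidean norm at most $1$, together with all $\ell\circ D\Psi_i(x)$, where $i\le m$ and $\ell$ lies in the unit ball of $\cB^*$. Let $J_m(x)$ be the supremum of $|\det(\alpha_1,\dots,\alpha_d)|$ over $\alpha_k\in\mathcal A_m(x)$. It is continuous in $x$. If $\psi$ satisfies \eqref{cell}, then Hadamard's inequality gives $(J_m\circ\psi)|\det D\psi|\le1$. By the area formula, $\int J_m\le Ce^{\eps mL/2}$. Hence $J=\sum_me^{-\eps mL}J_m$ is integrable.

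Suppose that $J(x)<\infty$, and let $\mathcal A=\bigcup_me^{-\eps mL}\mathcal A_m(x)$. By considering the largest index $m$ involved, we see that any $d$ elements of $\mathcal A$ have determinant at most $J(x)$ in absolute value. Choose $\alpha_1,\dots,\alpha_d\in\mathcal A$ whose determinant is at least half of the supremum, which is at least $1$. By Cramer's rule, each element of $\mathcal A$ is a combination of the $\alpha_k$ with coefficients in $[-2,2]$. We may therefore take $q_x=4d\sum_k\alpha_k\otimes\alpha_k$ and $\cJ=(4d)^{d/2}J$.
\end{proof}

\section{Splitting along slowly varying directions}\label{split}

Fix $\eps\in(0,\frac12)$, and take $N$ and $L$ from Proposition \ref{cells}. Constants may now depend on these. Put $s_i=iL$. We use the heat equation for approximate Killing fields that appears in Brendle's work \cite{Brendle}.

\begin{proposition}\label{parallel}
Let $\fe$ be a frame at $p$, and let $\xi\in T_\fe P$ project to $v\in T_pM$. Suppose that $|\xi|\le1$ and that $\|D\Phi_{s_i}(\xi)\|\le e^{\eps s_i}$ for all $i\ge0$. Then for every $s\ge0$ there is $u\in C^\infty(M)$ such that, with respect to $g_s$,
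\begin{equation}\label{almostlinear}
|\nabla u(p)-v|\le Ce^{\eps s},\qquad|\nabla^2u|_1\le C_Re^{\eps s}\ \text{ on }B_s(p,R)\text{ for every }R.
\end{equation}
Moreover $|\ric(v)|\le Ce^{\eps s}$.
\end{proposition}

\begin{proof}
For a tensor $h$ at time $s$, write $h=O_m$ if $|h|_m\le Ce^{\eps s}e^{C\rho_s}$ on $M$. Within one interval $[s_i,s_{i+1}]$, this notion does not depend on the time used to measure it. Every vector field $Z$ satisfies an identity of the form $\nabla^2Z=\Rm*Z+1*\nabla\cL_Zg_s$, where $*$ denotes a linear combination of contractions. Integrating it along minimizing geodesics from $p$, and then differentiating it, shows that
\begin{equation}\label{korn}
|Z|_1(p)\le Ce^{\eps s}\ \text{ and }\ \cL_Zg_s=O_{10}\quad\Longrightarrow\quad Z=O_{11}.
\end{equation}
We also use the identity
\begin{equation}\label{bianchi}
\Delta Z+\ric(Z)=\dv(\cL_Zg_s)-\tfrac12\nabla\tr(\cL_Zg_s).
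\end{equation}

\emph{Step 1: extending $v$ to an almost Killing field.} Choose a curve $c$ with $c'(0)=\xi$. Apply Lemma \ref{fromatlas} at time $s_i$, and let $X_i=\partial_\sigma\varphi_\sigma|_{\sigma=0}$. Then $X_i(p)=v$ and $\cL_{X_i}g_{s_i}=O_{12}$.

On $[s_i,s_{i+1}]$, solve $\partial_s\tilde X=\Delta\tilde X+\ric(\tilde X)$ with $\tilde X(s_i)=X_i$. The formula for the linearized Ricci tensor and \eqref{bianchi} show that $h=\cL_{\tilde X}g_s$ solves $\partial_sh=\Delta_Lh+h$. So $h=O_{12}$ by Lemma \ref{weights}. By \eqref{bianchi}, $\tilde X-X_i=O_{11}$. Therefore
\begin{equation}\label{Xi}
\cL_{X_i}g_s=O_{10}\qquad\text{on }[s_i,s_{i+1}].
\end{equation}

Next we compare $X_i$ with $X_{i+1}$. The frame $d\varphi_\sigma^{-1}(c(\sigma)_s)$ lies over $p$, equals $\fe_{s_i}$ at time $s_i$, and evolves by \eqref{frame} for the metric $\varphi_\sigma^*g_s$. Its derivative $z(s)$ at $\sigma=0$ thus satisfies
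\[
\partial_sz=(\ric-\tfrac12)z+(\cL_{X_i}\ric)\fe_s,\qquad z(s_i)=0,
\]
with $\ric$ viewed as an endomorphism. Since $|\cL_{X_i}\ric|\le C|\cL_{X_i}g_s|_2$, we get $|z(s_{i+1})|\le Ce^{\eps s_i}$. The diffeomorphisms defining $X_{i+1}$ take $\fe_{s_{i+1}}$ to $c(\sigma)_{s_{i+1}}$. So $z(s_{i+1})$ is the derivative of $X_{i+1}-X_i$ at its zero $p$, applied to $\fe_{s_{i+1}}$. By \eqref{korn} and \eqref{Xi}, $X_{i+1}-X_i=O_{11}$.

Interpolate between $X_i$ and $X_{i+1}$ on $[s_i,s_{i+1}]$, using translates of a fixed cutoff in time. This gives a smooth family of vector fields $X(s)$, $s\ge0$, with
\[
X(s)(p)=v,\qquad\cL_Xg_s=O_{10},\qquad F:=\partial_sX-\Delta X-\ric(X)=O_9.
\]
Since $|\xi|\le1$, \eqref{korn} also gives $X(0)=O_{11}$.

\emph{Step 2: $X$ is close to a gradient.} Let $\nu_s$ be as in Lemma \ref{conj}, so that $\|F\|_{L^2(\nu_s)}\le Ce^{\eps s}$. If $\partial_su=\Delta u+u$, then $\partial_s\nabla u=\Delta\nabla u+\ric(\nabla u)$. Hence $Z=X-\nabla u$ satisfies
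\begin{equation}\label{Zeq}
\partial_sZ=\Delta Z+\ric(Z)+F,
\end{equation}
and consequently
\begin{equation}\label{energy}
\frac d{ds}\int|Z|^2d\nu_s=\int\big(|Z|^2-2|\nabla Z|^2+2\langle F,Z\rangle\big)\,d\nu_s.
\end{equation}

Set $H(s)=\min_u\int|X-\nabla u|^2d\nu_s$. The minimizer solves the elliptic equation $\dv_f(X-\nabla u)=0$, so $H$ is smooth. Also $H(0)\le C$. Evolving the minimizer from a given time produces an upper barrier for $H$ at later times. By \eqref{energy}, and Lemma \ref{gap} with $\eps/4$ in place of $\eps$,
\[
H'\le(\eps+\mathbf 1_{\mathcal T})H+Ce^{2\eps s},
\]
where $\mathcal T$ is a set of times of bounded measure. It follows that $H(s)\le Ce^{2\eps s}$.

\emph{Step 3: pointwise bounds.} For $s\le1$ take $u=0$. For $s>1$, take the minimizer at time $s-1$ and evolve it to time $s$. By \eqref{energy}, the $L^2(\nu)$ norm of $Z=X-\nabla u$ is at most $Ce^{\eps s}$ throughout $[s-1,s]$. Lemma \ref{conj}(3) and interior estimates for \eqref{Zeq} give $|Z|_2\le C_Re^{\eps s}$ on $B_s(p,R)$ at time $s$. Now \eqref{almostlinear} follows from
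\[
\nabla u(p)=v-Z(p),\qquad2\nabla^2u=\cL_Xg_s-\cL_Zg_s.
\]
Finally, $\ric(\nabla u)=\dv\nabla^2u-\nabla\Delta u$, which gives the bound on $\ric(v)$.
\end{proof}

\section{The volume of the singular strata}\label{size}

\subsection{The metric along a typical worldline}
Let $Y$ be a compact submanifold of dimension $d\ge1$; we allow $Y=M$. Cover it by finitely many smoothly embedded cubes $y:I^d\to Y$, and lift each to a smooth map $\mathfrak e:I^d\to P$. It suffices to work on one cube.

Fix $\eps\in(0,\frac12)$, and take $\cJ$ and $q_x$ from Corollary \ref{norm}. Let $\lambda_1(\tau)\ge\dots\ge\lambda_d(\tau)$ be the square roots of the eigenvalues of $y^*g(-\tau)$ at $x$ with respect to $q_x$. The volume density of $Y$ then satisfies
\begin{equation}\label{density}
\sqrt{\det y^*g(-\tau)}\le\cJ(x)\,\lambda_1(\tau)\cdots\lambda_d(\tau).
\end{equation}

\begin{lemma}\label{typical}
For almost every $x$, the following hold at $p=y(x)$, with constants independent of $x$.
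\begin{enumerate}
\item If $v=dy(w)$, then $|\ric_{g(-\tau)}(v)|_{g(-\tau)}\le C\tau^{-\frac12-\eps}|w|_{q_x}$.
\item The form $y^*g(-\tau)$ converges at $x$ as $\tau\to0$. Writing $\lambda_k(0)$ for the limits, we have $\lambda_k(\tau)\le C$ and $|\lambda_k(\tau)-\lambda_k(0)|\le C\tau^{\frac12-\eps}$.
\item If $\lambda_k(\tau)\ge C_R\tau^{\frac12-\eps}$, then $\cD_{k,R}(p,\tau)\le C_R\tau^{\frac12-\eps}/\lambda_k(\tau)$.
\item If $\lambda_k(0)>0$, then every tangent flow at $p$ splits off $\R^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|w|_{q_x}=1$. By Corollary \ref{norm}, a fixed multiple of $\xi=d\mathfrak e(w)$ satisfies the hypotheses of Proposition \ref{parallel}. Undoing the rescaling gives (1). It follows that
\[
\Big|\frac d{d\tau}|v|_{g(-\tau)}\Big|\le C\tau^{-\frac12-\eps},
\]
while $|v|_{g(-1)}\le C$. Integration and the min-max principle give (2).

For (3), let $w_1,\dots,w_k$ be $q_x$-orthonormal eigenvectors for the $k$ largest eigenvalues, and put $s=-\log\tau$. The vectors $v_a=dy(w_a)$ are $g_s$-orthogonal, with $|v_a|_{g_s}\ge\lambda_k(\tau)/\sqrt\tau$. Let $u_a$ be the corresponding functions from Proposition \ref{parallel}, and put $\theta=\tau^{\frac12-\eps}/\lambda_k(\tau)$. With respect to $g_s$, the functions $u_a/|v_a|_{g_s}$ have Hessian at most $C_R\theta$ on $B_s(p,R)$. Their gradients at $p$ lie within $C\theta$ of an orthonormal set. For small $\theta$, a bounded linear change makes these gradients orthonormal. This proves (3).

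If $\lambda_k(0)>0$, then $\cD_{k,R}(p,\tau)\to0$ for every $R$. So the time $-1$ slice of any tangent flow carries $k$ functions with parallel orthonormal gradients, and splits off $\R^k$. By the soliton equation, its potential is a function on the other factor plus $|z-z_0|^2/4$, $z\in\R^k$. The induced flow therefore splits as well.
\end{proof}

\subsection{Estimating the volume of the strata}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating \eqref{density} and using $\lambda_k\le C$ gives $\cH^d_{g(-\tau)}(Y)\le C$.

For almost every $x$ with $y(x)\in\Sigma_j$, Lemma \ref{typical}(4) gives $\lambda_{j+1}(0)=0$. Then $\lambda_k(\tau)\le C\tau^{\frac12-\eps}$ for all $k>j$. By \eqref{density},
\[
\cH^d_{g(-\tau)}\big(y(I^d)\cap\Sigma_j\big)\le C\,\tau^{(d-j)(\frac12-\eps)}\int_{I^d}\cJ.
\]
Since $\eps$ was arbitrary, this proves \eqref{main2}. The case $Y=M$ is \eqref{main1}.
\end{proof}

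\begin{proof}[Proof of Theorem \ref{single}]
Take $Y=M$, and use Lemma \ref{typical} with $\eps'=\eps/n$. Put $\theta=\tau^{\frac12-\eps'}/\eta$, and let $K$ be a large constant depending on $R$ and $\eps$.

If $\lambda_{j+1}(0)\ge K\theta$, then $\lambda_{j+1}(\tau')\ge K\theta/2$ for all $\tau'\le\tau$. Hence
\[
\cD_{j+1,R}(p,\tau')\le\frac{2C_R}K\,\eta\,(\tau'/\tau)^{\frac12-\eps'}\le\eta\,(\tau'/\tau)^{\frac12-\eps}.
\]
At almost every other point, $\lambda_k(\tau)\le C\theta$ for all $k>j$. By \eqref{density}, these points lie in a set of volume at most $C\theta^{n-j}\le C\tau^{-\eps}(\sqrt\tau/\eta)^{n-j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol}]
Part (1) is Lemma \ref{typical}(2),(4) with $Y=M$. For (2), let $\alpha_1,\dots,\alpha_n$ be a $g(-\tau)$-orthonormal coframe at $p$ that diagonalizes $\ric$. By Lemma \ref{typical}(1),(2), the $q_x$-norm of $y^*\alpha_k$ is at most $C$, and that of $\kappa_k\,y^*\alpha_k$ is at most $C\tau^{-\frac12-\eps}$. Hadamard's inequality gives
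\[
|\kappa_1\cdots\kappa_l|\sqrt{\det y^*g(-\tau)}\le C\tau^{-l(\frac12+\eps)}\cJ(x).
\]
Integrate, and rename $\eps$.
\end{proof}

\subsection{The loss in the exponent}
We finish by showing that \eqref{main2} is optimal. The example uses the familiar device of a curve oscillating about a repelling set.

\begin{proposition}\label{example}
There is a closed four-dimensional Type I flow with $\Sigma_0=M$ and the following property. Let $\omega(\tau)>0$ satisfy $\tau^\eps\omega(\tau)\to0$ as $\tau\to0$, for every $\eps>0$. Then some smooth embedded compact arc $Y$ has
\[
\limsup_{\tau\to0}\frac{\cH^1_{g(-\tau)}(Y)}{\omega(\tau)\sqrt\tau}=\infty.
\]
\end{proposition}

\begin{proof}
Take the Koiso--Cao shrinking soliton $(M,g_0,f)$ on the $\mathbb{CP}^1$-bundle $\mathbb P(\mathcal O\oplus\mathcal O(1))\to\mathbb{CP}^1$ \cite{Koiso,Cao}. Its flow is $g(-\tau)=\tau\phi_s^*g_0$, where $s=-\log\tau$ and $\phi_s$ is generated by $\nabla f$. Every tangent flow is compact, so $\Sigma_0=M$. The maps $\phi_s$ dilate the fibres. In bundle coordinates $(z,w)\in\mathbb C^2$ around the section on which $f$ is minimal, $\phi_s(z,w)=(z,e^{\mu s}w)$ for some $\mu>0$.

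Let $Y$ be the graph $\{(x,w(x)):x\in I\}$ of the following real function. On $[2^{-l},2^{1-l}]$, $l\ge1$, let $w$ consist of $m_l\ge2^l$ equal rescaled copies of a fixed bump, each of height $m_l^{-l}$. There $|w^{(k)}|\le C_km_l^{2k-l}$, so $w$ extends smoothly to $x=0$.

At time $\tau_l=m_l^{-l/\mu}$, the map $\phi_s$ stretches each of these $m_l$ bumps to height $1$. Hence
\[
\cH^1_{g(-\tau_l)}(Y)\ge c\,m_l\sqrt{\tau_l}=c\,\tau_l^{-\mu/l}\sqrt{\tau_l}.
\]
Choose each $m_l$ so large that $\tau_l^{-\mu/l}\ge l\,\omega(\tau_l)$.
\end{proof}

\end{document}
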